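\documentclass[aps,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}

\def\d{\mathrm{d}}
\def\D{\mathcal{D}}
\def\F{\mathcal{F}}
\def\S{\mathsf{S}}
\def\Re{\mathrm{Re}\,}
\def\Im{\mathrm{Im}\,}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Parity Violation During Inflation as an Exact Residue}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A massive vector field with a helical chemical potential generates a parity-odd scalar trispectrum. At leading order in a small sound speed, this signal is a residue at the pole of a non-local propagator. We show that the residue formula becomes \textit{exact} once each vertex is replaced by a Laurent polynomial, fixed by single time integrals. This holds at tree level for any sound speed, any number of massive fields of any integer spin, arbitrarily strong mixing among them, and any polynomial dispersion matrix with non-degenerate leading term $p^{2z}$. Previous exact trispectra concern fields with $z=1$ that are unmixed or perturbatively mixed. For arbitrary masses, we prove that $N$ modes of a given helicity produce a bilinear form of rank $2Nz-n_0$, where $n_0$ counts the solutions that are single valued around the end of inflation. This turns the no-go theorem on parity violation into a necessary and sufficient condition for exchange diagrams. Finally, we give the parity-odd trispectrum of $N$ vector fields with non-commuting mass, chemical potential and mixing matrices in terms of one matrix hypergeometric function.
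\end{abstract}

\maketitle

\section{Introduction}

The trispectrum is the lowest correlator of curvature perturbations that can distinguish our universe from its mirror image. Its parity-odd part has been searched for in galaxy surveys and in the microwave background \cite{Hou,Philcox1,Philcox2}. It is a clean probe of new physics because of a no-go theorem: it vanishes at tree level for massless and conformally coupled fields with linear dispersion, given scale invariance, infrared convergence and the Bunch-Davies vacuum \cite{Liu,Cabass} (see \cite{Thavanesan} for an extension).

\vskip 4pt
Jazayeri, Renaux-Petel, Tong, Werth and Zhu \cite{JRTWZ} found a simple way in which this theorem is evaded. When the Goldstone boson of inflation is slow, a massive vector with a chemical potential can be integrated out into an effective field theory (EFT) that is non-local in space \cite{Slow}. The parity-odd trispectrum is then a residue at a complex pole of the non-local propagator. The resulting template is the first term of a divergent expansion in time derivatives. It misses particle production, and it is singular when the chemical potential equals the mass.

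\vskip 4pt
That model has since been solved. Stefanyszyn, Tong and Zhu proved that tree-level parity-odd correlators factorize, and obtained exact trispectra for a field with a sound speed and a chemical potential \cite{STZ1,STZ2}. The parity-even part followed in \cite{Qin}. The factorization theorem of \cite{STZ1} uses a Wick rotation of propagators that behave as plane waves at early times, and it treats linear mixings as vertices. Other recent work goes beyond these assumptions in different observables. Strongly mixed scalars have been solved in \cite{Huenupi,Pinol,Belrhali}, and their Stokes phenomenon is analyzed in \cite{GLR}. Power spectra of a strongly mixed helical pair with a rank-one mass matrix are computed in \cite{GZ}, and the exchange of a scalar with quartic dispersion is studied in \cite{FF}. To our knowledge, no exact parity-odd trispectrum is available when the exchanged fields mix strongly with each other or have higher-derivative dispersion.

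\vskip 4pt
In this paper we solve both cases together. We consider $N$ modes of a given helicity, whose squared frequency is a matrix polynomial $\D(p)$ of degree $2z$ in the physical momentum. We obtain three results.
\begin{enumerate}
\item[$\bullet$] If $\D(0)$ is positive definite, the leading-order residue formula is exact after a dressing of the vertices, Eq.~(\ref{eq:main}). No nested time integral remains.
\item[$\bullet$] For any $\D(0)$, the signal factorizes and its rank is given by Eq.~(\ref{eq:rank}). This determines exactly when the no-go theorem holds for exchange diagrams.
\item[$\bullet$] For the $N$-field version of the model of \cite{JRTWZ}, the trispectrum is given in closed form at all orders in the mixing, Eqs.~(\ref{eq:T})--(\ref{eq:closed}).
\end{enumerate}

Some of our tools are borrowed. The relation between parity and $\tau\to-\tau$ underlies \cite{Liu,Cabass,STZ1}. The three-term relation between decaying solutions is classical \cite{Sibuya}. Our identity (\ref{eq:period}) is an instance of the quadratic relations between periods of irregular connections \cite{MMT,FSY}, which we prove directly in the form needed. What we add is the identification of the parity-odd in-in correlator with the bilinear form in these relations, and its consequences.

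\vskip 10pt
The paper is organized as follows. Section~\ref{sec:setup} defines the theories and their exchange diagram. Section~\ref{sec:eft} recalls the non-local EFT and derives the exact factorization that replaces it. Section~\ref{sec:results} contains the three results, and Sec.~\ref{sec:conclusion} discusses their scope. Two technical proofs and analytic checks are in the appendices.

\section{Helical Fields in the EFT of Inflation}
\label{sec:setup}

In this section, we write the action, reduce it to one ordinary differential equation for each pair of opposite helicities, and express the trispectrum through its solutions. We set $H=1$, so that $a=-1/\tau$.

\subsection{Action}

The Goldstone boson $\pi_c$ is massless and has sound speed $c_s$. Its bulk-to-boundary propagators are $K^\pm_k/(2c_s^3k^3)$, with
\begin{equation}
K_k^\pm(\tau)=(1\mp ic_sk\tau)\,e^{\pm ic_sk\tau}\,.
\end{equation}
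Let $\sigma$ collect finitely many real fields of integer spin, rescaled to have a canonical kinetic term in conformal time. We take
\begin{equation}
\label{eq:action}
S_\sigma=\int\d\tau\,\d^3x\left[\frac12\,\sigma'\cdot\sigma'-a\,\sigma'\cdot B\sigma-\frac{a^2}{2}\,\sigma\cdot\D\!\left(-i\nabla/a\right)\sigma+a^3\,\sigma\cdot J(\pi_c)\right].
\end{equation}
Here $B$ is a constant antisymmetric matrix and $\D$ is a Hermitian matrix polynomial. The current $J$ is bilinear in $\pi_c$ and is built from $\partial_t$ and $\partial_i/a$ with constant real coefficients. The action is real and rotationally invariant. Parity may be broken by $\D$, by $J$, or by both. As in the calculation of \cite{JRTWZ}, there is no linear mixing between $\sigma$ and $\pi_c$.

\vskip 4pt
This class contains the spinning fields of \cite{Bordin}, for which $\D(0)=m^2-2$, and the transverse modes of Proca fields, for which $\D(0)=m^2$. Helicity-zero modes will drop out, so their action is immaterial.

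\subsection{Helicity Blocks}

\textbf{Equation of motion.} Take the exchanged momentum $\bm s=\bm k_1+\bm k_2$ along the third axis. The components with angular momentum $\lambda$ about this axis form a closed block, whose dimension we call $N$. Let $\mathcal R$ be the rotation by $\pi$ about the second axis, and let $\Theta$ be $\mathcal R$ composed with complex conjugation. Then $\Theta^2=1$, and $\Theta$ preserves each block and commutes with $B$ and $\D(p\hat{\bm s})$. In a $\Theta$-invariant orthonormal basis, the block $\D_\lambda(p)$ is therefore real and symmetric, and $B$ is real and antisymmetric.

With $x\equiv s\tau$ and $Q(x)\equiv\D_\lambda(-x)$, the modes obey $Ly=0$, where
\begin{equation}
\label{eq:L}
L=\partial_x^2+\frac{2B}{x}\,\partial_x+\frac{Q(x)-B}{x^2}\,.
\end{equation}
Our assumption on the dispersion relation is that, for an integer $z\geq1$,
\begin{equation}
\label{eq:UV}
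Q(x)=C^2x^{2z}+\text{lower powers},\qquad C\ \text{symmetric and positive definite}.
\end{equation}
The coefficients need not commute, and $Q$ need not be positive at intermediate momenta. The model of \cite{JRTWZ} has $N=z=1$ and $Q=x^2-2\kappa x+m^2$.

We will use the Wronskian
\begin{equation}
\label{eq:W}
\langle f,g\rangle\equiv f^Tg'-f'^Tg+\frac2x f^TBg\,,\qquad
\partial_x\langle f,g\rangle=f^TLg-(Lf)^Tg\,.
\end{equation}
It is a constant symplectic form on the $2N$-dimensional space of solutions.

\vskip 4pt
\textbf{Vertices.} Evaluate $a^3J$ on the two waves $K^\pm_{k_{\sf a}}e^{i\bm k_{\sf a}\cdot\bm x}$, ${\sf a}=1,2$, summing over both assignments. Place $\bm k_1$ at zero azimuth, and call $\ell_\pm(x)\in\mathbb C^N$ the helicity-$\lambda$ component of the result. Define $r_\pm(x)$ in the same way from $-\bm k_3$ and $-\bm k_4$. These functions are Laurent polynomials times $e^{\pm iux}$ and $e^{\pm ivx}$ respectively, with
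\begin{equation}
u\equiv c_s(k_1+k_2)/s\,,\qquad v\equiv c_s(k_3+k_4)/s\,.
\end{equation}
(These are the inverses of the variables $u,v$ of \cite{JRTWZ}.) Momenta at zero azimuth are fixed by $-\mathcal R$, so $\Theta$ exchanges the two branches: $\ell_-=\bar\ell_+$ and $r_-=\bar r_+$ for real $x$. We assume infrared convergence, meaning that $|\ell_\pm||y|$ and $|r_\pm||y|$ are integrable at $x=0$ for every solution $y$.

\vskip 4pt
\textbf{Opposite helicity.} The rotation $\mathcal R$ maps the block $\lambda$ to the block $-\lambda$ and reverses all momenta at zero azimuth. Apart from the factor $a^3$, which is odd in $\tau$, the vertex depends on time only through $\pm i\tau k_{\sf a}$ and $i\tau\bm k_{\sf a}$. Reversing the momenta is thus equivalent, up to a sign, to reversing $\tau$ and exchanging the branches. The block $-\lambda$ is therefore obtained by
\begin{equation}
\label{eq:mirror}
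Q(x)\to Q(-x)\,,\qquad \ell_\pm(x)\to-\ell_\mp(-x)\,,\qquad r_\pm(x)\to-r_\mp(-x)\,.
\end{equation}
In other words, helicities $\lambda$ and $-\lambda$ are described by the same operator $L$, on the negative and positive real axes respectively.

\subsection{Exchange Diagram}

The Bunch-Davies modes form an $N\times N$ matrix $U(x)$ of solutions that decay when $x\to-\infty$ slightly below the real axis. They are normalized by $\langle\bar U,U\rangle=-i$, which is possible by App.~\ref{app:asymptotics}. The Schwinger-Keldysh propagators \cite{SK} are
\begin{equation}
G_{-+}=U(x)\bar U(x')^T,\qquad G_{+-}=\bar U(x)U(x')^T,\qquad
G_{\pm\pm}=\theta(x-x')\,G_{\mp\pm}+\theta(x'-x)\,G_{\pm\mp}\,.
\end{equation}
Let $\psi$ be the azimuth of $\bm k_1$ minus that of $-\bm k_3$. The $s$-channel diagram is
\begin{equation}
\langle\pi_c^4\rangle'_s=\frac{\sum_\lambda e^{i\lambda\psi}\F_\lambda}{s^3\prod_{\sf a}2c_s^3k_{\sf a}^3}\,,\qquad
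\F_\lambda=-\sum_{\rm a,b=\pm}{\rm ab}\int_{-\infty}^0\!\d x\int_{-\infty}^0\!\d x'\,\ell_{\rm a}(x)^TG_{\rm ab}(x,x')\,r_{\rm b}(x')\,.
\end{equation}
The $+$ contour is tilted into the upper half-plane and the $-$ contour into the lower one. Each $\F_\lambda$ is real, and a mirror reflection reverses $\psi$. Hence
\begin{equation}
\label{eq:PO}
\langle\pi_c^4\rangle'_{s,\rm PO}=\frac{i\sum_{\lambda>0}\sin(\lambda\psi)\,\Delta\F_\lambda}{s^3\prod_{\sf a}2c_s^3k_{\sf a}^3}\,,\qquad
\Delta\F_\lambda\equiv\F_\lambda-\F_{-\lambda}\,.
\end{equation}
From now on we fix $\lambda>0$ and write $\Delta\F$.

\vskip 4pt
It is useful to perform one of the two integrals first. Let $R(x,x')$ be the matrix solution with $R=0$ and $\partial_xR=1$ at $x=x'$. The canonical commutator is $G_{-+}-G_{+-}=-iR$. Using it, the response $\varphi_{\rm a}\equiv i\sum_{\rm b}{\rm b}\int\d x'\,G_{\rm ab}r_{\rm b}$ and the diagram become
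\begin{gather}
\label{eq:response}
\varphi_\pm(x)=h(x)+\int_0^x\d x'\,R(x,x')\,r_\pm(x')\,,\qquad
\F_\lambda=i\int_{-\infty}^0\d x\left(\ell_+^T\varphi_+-\ell_-^T\varphi_-\right),\\
\label{eq:hBD}
h=iU\int_{-\infty}^0\d x'\,\bar U^Tr_+-i\bar U\int_{-\infty}^0\d x'\,U^Tr_-\,.
\end{gather}
Thus $L\varphi_\pm=r_\pm$, and both branches share the \textit{same} homogeneous solution $h$.

\section{From the Non-Local EFT to an Exact Factorization}
\label{sec:eft}

\subsection{Leading Order}

The leading order (LO) of the non-local EFT keeps only $Q/x^2$ in $L$, so that $\varphi_\pm\simeq x^2Q^{-1}r_\pm$. By Eq.~(\ref{eq:mirror}), the two helicities combine into one integral over the whole real line. If $\det Q$ has no real zero, we close the $\pm$ term in the upper (lower) half-plane and find
\begin{equation}
\label{eq:LO}
\Delta\F_{\rm LO}=-2\pi\sum_{\det Q(x_c)=0}\ \Res_{x=x_c}\left[\ell_\pm(x)^T\,x^2Q(x)^{-1}\,r_\pm(x)\right],\qquad \pm={\rm sign}(\Im x_c)\,.
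\end{equation}
For one vector field, $x_c=\kappa\pm i\sqrt{m^2-\kappa^2}$, and this is the result of \cite{JRTWZ}. We now carry out the same contour deformation without approximating $L$.

\subsection{Decaying Solutions}

Divide the $x$-plane into the $2z$ sectors
\begin{equation}
\Omega_j=\left\{(j-1)\pi/z<\arg x<j\pi/z\right\},\qquad j\in\mathbb Z/2z\mathbb Z\,,
\end{equation}
and let $\gamma_j$ be a ray from $0$ to $\infty$ inside $\Omega_j$. Appendix~\ref{app:asymptotics} proves the following properties.
\begin{enumerate}
\item[(P1)] In $\Omega_j$, there is an $N$-dimensional space of solutions that decay at least as fast as $e^{-\delta|x|^z}$ on each closed subsector, for some $\delta>0$. All other solutions grow at least as fast as $e^{\delta|x|^z}$. We arrange a basis of decaying solutions into a matrix $Y_j$. It obeys $\langle Y_j,Y_j\rangle=0$.
\item[(P2)] When continued across their common boundary, the columns of $Y_j$ and $Y_{j+1}$ span all solutions. Hence $w_j\equiv\langle Y_j,Y_{j+1}\rangle$ is invertible.
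\item[(P3)] Suppose $L\varphi=r$, with $r$ holomorphic and $r=\mathcal O(|x|^k)$. Then $\varphi$ is polynomially bounded on rays in $\Omega_j$ if and only if $\langle Y_j,\varphi\rangle\to0$ at infinity. In that case $\varphi=\mathcal O(|x|^{k+2-2z})$. If this holds in two adjacent sectors, and the bound on $r$ holds across their boundary, then so does the bound on $\varphi$.
\end{enumerate}
We choose $Y_{2z+1-j}(x)=\overline{Y_j(\bar x)}$. The columns of $\bar U$ and $U$ span the same spaces as those of $Y_z$ and $Y_{z+1}$.

Set $(\ell_j,r_j)=(\ell_+,r_+)$ for $1\le j\le z$, and $(\ell_j,r_j)=(\ell_-,r_-)$ for $z<j\le2z$. The \textit{overlaps} of the two vertices with the decaying solutions are the single integrals
\begin{equation}
\label{eq:overlaps}
\alpha_j=\int_{\gamma_j}\d x\;Y_j^T\ell_j\,,\qquad \beta_j=\int_{\gamma_j}\d x\;Y_j^Tr_j\,.
\end{equation}
They form vectors $\alpha,\beta\in\mathbb C^{2Nz}$, with $\alpha_{2z+1-j}=\bar\alpha_j$ and likewise for $\beta$.

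\subsection{Exact Factorization}

By Eq.~(\ref{eq:W}), the function $\varphi=h+\int_0^xRr_j$ satisfies $\langle Y_j,\varphi\rangle=\langle Y_j,h\rangle+\int_0^xY_j^Tr_j$. By (P3), it is polynomially bounded in $\Omega_j$ exactly when $\langle Y_j,h\rangle=-\beta_j$. By (P2), there is a unique solution $h$ that meets this condition in both $\Omega_j$ and $\Omega_{j+1}$:
\begin{equation}
\label{eq:hj}
h_{j+1/2}=Y_j\,w_j^{-T}\beta_{j+1}-Y_{j+1}\,w_j^{-1}\beta_j\,.
\end{equation}
To each boundary between two sectors we attach the quantity
\begin{equation}
I_{j+1/2}=i\int_{\gamma_{j+1}}\!\!\d x\;\ell_{j+1}^T\Big(h_{j+1/2}+\int_0^xRr_{j+1}\Big)
-i\int_{\gamma_j}\!\d x\;\ell_j^T\Big(h_{j+1/2}+\int_0^xRr_j\Big)\,.
\end{equation}
The integrals converge because the vertices decay exponentially along the rays. There are three cases.
\begin{enumerate}
\item[$\bullet$] On the negative real axis, Eq.~(\ref{eq:hj}) coincides with Eq.~(\ref{eq:hBD}). Therefore $I_{z+1/2}=\F_\lambda$.
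\item[$\bullet$] On the positive real axis, the substitution (\ref{eq:mirror}) gives $I_{1/2}=-\F_{-\lambda}$. The sign comes from $\d x\to-\d x$.
\item[$\bullet$] On any other boundary, the two integrands are the same holomorphic function. By (P3), it decays exponentially throughout the wedge between $\gamma_j$ and $\gamma_{j+1}$. Cauchy's theorem gives $I_{j+1/2}=0$.
\end{enumerate}
It follows that $\Delta\F=\sum_jI_{j+1/2}$. In this sum each ray appears twice with opposite signs, and the nested integrals cancel:
\begin{equation}
\label{eq:telescope}
\Delta\F=i\sum_j\int_{\gamma_j}\d x\;\ell_j^T\left(h_{j-1/2}-h_{j+1/2}\right).
\end{equation}
The difference in parentheses has zero Wronskian with $Y_j$, so it is a decaying solution. To write it out, define the Stokes matrices $\Sigma_j$ by
\begin{equation}
Y_{j-1}\,w_{j-1}^{-T}+Y_{j+1}\,w_j^{-1}=Y_j\,\Sigma_j\,.
\end{equation}
This is possible because the left side has zero Wronskian with $Y_j$. Taking the Wronskian of its two terms shows that $\Sigma_j$ is symmetric. (For $z=1$, the matrices $Y_{j\pm1}$ are the two continuations of one matrix.) Equation~(\ref{eq:hj}) now gives
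\begin{equation}
\label{eq:S}
h_{j-1/2}-h_{j+1/2}=Y_j\,(\S\beta)_j\,,\qquad
(\S\beta)_j\equiv\Sigma_j\beta_j-w_{j-1}^{-1}\beta_{j-1}-w_j^{-T}\beta_{j+1}\,.
\end{equation}
We conclude that
\begin{equation}
\label{eq:factor}
\boxed{\ \Delta\F=i\,\alpha^T\S\,\beta\ }
\end{equation}
where the symmetric $2Nz\times2Nz$ matrix $\S$ depends only on the quadratic action.

\vskip 4pt
For $z=1$, the overlaps are holomorphic for $\Re u,\Re v>-c_{\min}$, where $c_{\min}$ is the smallest eigenvalue of $C$. There is thus no total-energy singularity at $u+v=0$ in this domain, however strong the mixing. For $z\geq2$, the overlaps are entire in $u$ and $v$, so partial-energy singularities are absent as well.

\section{Parity-Odd Trispectrum}
\label{sec:results}

\subsection{The Residue Formula Is Exact}

We call a block \textit{massive} if $Q(0)$ is positive definite. Near $x=0$, solutions behave as $x^{1/2+\nu}$ up to logarithms, with $[\nu^2-\frac14+2\nu B+Q(0)]e=0$ for some unit vector $e$. Write $e^\dagger Be=i\omega$ and $e^\dagger Q(0)e=q$. Then $\nu=-i\omega\pm(\frac14-q-\omega^2)^{1/2}$. In a massive block we therefore have
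\begin{equation}
\label{eq:nu}
|\Re\nu|<\tfrac12\,,
\end{equation}
and $y/x$ is integrable at the origin for every solution.

\vskip 4pt
\textbf{Statement.} \textit{In a massive block, there is a unique Laurent polynomial}
\begin{equation}
\label{eq:dress}
\hat\ell(x)=\sum_{n=0}^{2z-1}c_n\,x^{n-1}\,,\quad c_n\in\mathbb R^N\,,\qquad\text{\textit{such that}}\qquad
\int_{\gamma_j}\d x\;Y_j^T\left(\hat\ell-\ell_+\right)=0\quad\text{\textit{for} }j=1,\dots,z\,.
\end{equation}
\textit{Define $\hat r=\sum_nd_nx^{n-1}$ from $r_+$ in the same way. Then}
\begin{equation}
\label{eq:main}
\boxed{\ \Delta\F=-2\pi\sum_{\det Q(x_c)=0}\ \Res_{x=x_c}\left[\hat\ell(x)^T\,x^2Q(x)^{-1}\,\hat r(x)\right]\ }
\end{equation}
This is Eq.~(\ref{eq:LO}) with the bare vertices replaced by dressed ones.

\vskip 4pt
\textbf{Proof.} Take any two Laurent polynomials $\hat\ell,\hat r$ with the powers allowed in Eq.~(\ref{eq:dress}), and use them as vertices in all $2z$ sectors. Let $\hat\alpha,\hat\beta$ be their overlaps. Construct $h_{j+1/2}$ from $\hat\beta$, and set $\varphi_{j+1/2}=h_{j+1/2}+\int_0^xR\hat r$.

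We first find the large-$x$ behavior of this function. The rational function $f=x^2Q^{-1}\hat r$ is bounded at infinity, so
\begin{equation}
Lf-\hat r=f''+\frac{2B}{x}f'-\frac{B}{x^2}f=\mathcal O(x^{-2})\,.
\end{equation}
Applying (P3) to $\varphi_{j+1/2}-f$, we get $\varphi_{j+1/2}=f+\mathcal O(|x|^{-2z})$, uniformly between $\gamma_j$ and $\gamma_{j+1}$. Since $\hat\ell=\mathcal O(x^{2z-2})$,
\begin{equation}
\label{eq:arc}
\hat\ell^T\varphi_{j+1/2}=\hat\ell^Tx^2Q^{-1}\hat r+\mathcal O(|x|^{-2})\,.
\end{equation}

Now cut all rays at $|x|=\rho$. By Cauchy's theorem, the integral of $\hat\ell^T\varphi_{j+1/2}$ along $\gamma_{j+1}$ minus that along $\gamma_j$ equals its integral over the arc joining them. Sum over $j$ and let $\rho\to\infty$. The ray integrals combine as in Eq.~(\ref{eq:telescope}). The arcs join into a circle, on which the error in Eq.~(\ref{eq:arc}) does not contribute. Hence
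\begin{equation}
\label{eq:circle}
\hat\alpha^T\S\hat\beta=\oint\d x\;\hat\ell^Tx^2Q^{-1}\hat r\,,
\end{equation}
with the integral taken counterclockwise around a large circle. In matrix form,
\begin{equation}
\label{eq:period}
P^T\S P=2\pi i\,\mathsf H\,,\qquad
P_{jn}\equiv\int_{\gamma_j}\d x\;x^{n-1}Y_j^T\,,\qquad
\mathsf H_{nn'}\equiv\oint\frac{\d x}{2\pi i}\;x^{n+n'}Q^{-1}\,.
\end{equation}

By Eq.~(\ref{eq:UV}), $\mathsf H_{nn'}$ vanishes for $n+n'<2z-1$ and equals $C^{-2}$ for $n+n'=2z-1$. So $\mathsf H$ is invertible, and therefore so is the square matrix $P$. There is then a unique $c$ with $Pc=\alpha$. Complex conjugation exchanges the equations $j$ and $2z+1-j$, so $c$ is real and is determined by the equations with $j\le z$. This proves Eq.~(\ref{eq:dress}).

For the dressed vertices, $\hat\alpha=\alpha$ and $\hat\beta=\beta$. Equations~(\ref{eq:factor}) and (\ref{eq:circle}) then give Eq.~(\ref{eq:main}), because the integrand is regular at $x=0$. \hfill$\square$

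\vskip 4pt
We add two comments.
\begin{enumerate}
\item[$\bullet$] No expansion in $c_s$, in the inverse masses or in the mixing was made. All higher orders of the EFT, together with particle production, are contained in the $2Nz$ real numbers that dress each vertex. Equation~(\ref{eq:main}) is independent of the normalization of the modes, and it needs no Stokes matrix. It remains valid when zeros of $\det Q$ collide or become real, as at $\kappa\geq m$ in the model of \cite{JRTWZ}.

\item[$\bullet$] The dressing can be computed by a convergent algebraic procedure. For a constant vector $e$ and $k\geq0$, integration by parts shows that
\begin{equation}
\label{eq:null}
L(x^{k+1}e)=x^{k-1}\left[Q(x)+k(k+1)+(2k+1)B\right]e
\end{equation}
has zero overlaps. Since $C$ is invertible, subtracting such terms reduces any $x^{k-1}e$ to a remainder $[x^{k-1}e]$ with the powers allowed in Eq.~(\ref{eq:dress}). Let $\mathsf J=P^{-1}{\rm diag}(i,-i)P$, with $+i$ acting on the rows $j\le z$. Expanding $\ell_+=\sum_{k\geq0}f_kx^{k-1}$, we obtain
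\begin{equation}
\label{eq:series}
\hat\ell=\sum_k\left[x^{k-1}\Re f_k\right]+\mathsf J\sum_k\left[x^{k-1}\Im f_k\right].
\end{equation}
By (P1) and dominated convergence, the sums converge for all $u$ if $z\geq2$, and for $u<c_{\min}$ if $z=1$. The constant matrix $\mathsf J$ is the only non-algebraic input, and it is the same for all vertices and momenta.
\end{enumerate}

\subsection{When Does the No-Go Theorem Hold?}

We now allow any $Q(0)$. Let $n_0\le2N$ be the dimension of the space of solutions of $Ly=0$ that are single valued on $\mathbb C\setminus\{0\}$. Then
\begin{equation}
\label{eq:rank}
\boxed{\ {\rm rank}\,\S=2Nz-n_0\ }
\end{equation}
Note that $2Nz=\deg\det Q$ is the number of poles of the non-local propagator, counted as zeros of $\det Q$.

\vskip 4pt
\textbf{Proof.} Equations~(\ref{eq:hj}) and (\ref{eq:S}) hold for any $\beta\in\mathbb C^{2Nz}$. They show that $\S\beta=0$ if and only if $h_{j-1/2}=h_{j+1/2}$ in every sector. This is the condition for the $h_{j+1/2}$ to join into one single-valued solution $h$, with $\beta_j=-\langle Y_j,h\rangle$. Conversely, any single-valued solution defines such a $\beta$, and by (P2) it is determined by it. So $\dim\ker\S=n_0$. \hfill$\square$

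\vskip 4pt
This rank is attained by local interactions. Appendix~\ref{app:vertices} shows that, at fixed generic momenta, the overlaps $(\alpha_1,\dots,\alpha_z)$ take every value in $\mathbb C^{Nz}$ as $J$ ranges over infrared-convergent currents. Thus Eq.~(\ref{eq:factor}) is a real symmetric form of rank $2Nz-n_0$ on the space of physical overlaps. If the two pairs of momenta differ only by a rotation about $\bm s$, then $\beta=\alpha$, and a non-zero form gives $\Delta\F\neq0$ for some $J$. We draw three consequences.

\begin{enumerate}
\item[$\bullet$] \textit{The parity-odd exchange diagram of a block vanishes for all infrared-convergent currents if and only if $z=1$ and every solution is single valued.} Conformally coupled and massless mode functions, $Q=x^2$ and $Q=x^2-2$, satisfy this condition, as required by \cite{Liu,Cabass}. A massless vector with a chemical potential, $Q=x^2-2\kappa x$, has one logarithmic solution and gives rank one. For a massless field with quartic dispersion, $Q=x^4-2$, both solutions are single valued and the rank is nevertheless two.

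\item[$\bullet$] \textit{In a massive block, the form has $Nz$ positive and $Nz$ negative directions.} Indeed, it equals $-2\pi\,c^T\mathsf Hd$. The matrix $\mathsf H$ is invertible and vanishes on the subspace $n,n'\le z-1$, which has half the total dimension. So however strongly the chemical potential favors one helicity, there are couplings for which the other one contributes more.

\item[$\bullet$] Tabulate $\Delta\F$ with rows labeled by $(k_1,k_2)$ and columns by $(k_3,k_4)$, at fixed $s$. \textit{All minors of size larger than $2Nz-n_0$ vanish.} This gives a lower bound on $Nz$ from the shape of a single channel, independent of masses and couplings.
\end{enumerate}

\subsection{Closed-Form Shapes}

\textbf{Mixed vector fields.} Consider $N$ vector fields with unit speed, and with the cubic interaction studied in \cite{JRTWZ}:
\begin{equation}
Q=x^2-2\bm\kappa\,x+\bm m^2\,,\qquad
S_{\rm int}=\int\d\tau\,\d^3x\;\frac{g_A}{a\Lambda^3}\,\partial_j\pi_c'\,\partial_i\partial_j\pi_c\,\sigma_i^A\,.
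\end{equation}
Here $g\in\mathbb R^N$, the symmetric matrices $\bm\kappa$ and $\bm m^2>0$ are arbitrary, and so is the antisymmetric matrix $B$. In general they cannot be diagonalized together, and the modes are not Whittaker functions.

Evaluating the vertex on $K^\pm_{k_1}$ and $K^\pm_{k_2}$ gives, up to a sign common to both vertices, the factor $c_s^2(\bm k_1\cdot\bm k_2)(k_1^2-k_2^2)k_{1\perp}/(\sqrt2\Lambda^3s^2)$ times
\begin{equation}
\label{eq:vertex}
\ell_\pm=g\,x^2(1\mp ibx)\,e^{\pm iux}\,,\qquad b\equiv\frac{c_sk_1k_2}{s(k_1+k_2)}\,.
\end{equation}
Let $\Delta\F$ now refer to these stripped vertices. We use $k_{1\perp}k_{3\perp}\sin\psi=\hat{\bm s}\cdot(\bm k_1\times\bm k_3)$ in Eq.~(\ref{eq:PO}), and adopt the normalization of \cite{JRTWZ}: $\langle\zeta^4\rangle'=(2\pi)^6\Delta_\zeta^6(k_T/4)^3\,\mathcal T/(k_1k_2k_3k_4)^3$, with $k_T=\sum_{\sf a}k_{\sf a}$ and $\zeta=-2\pi\Delta_\zeta c_s^{3/2}\pi_c$. This gives
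\begin{equation}
\label{eq:T}
\mathcal T_{\rm PO}=\frac{2i\,(H/\Lambda)^6}{(2\pi)^2c_s^2\Delta_\zeta^2}\;
\bm s\cdot(\bm k_1\times\bm k_3)(\bm k_1\cdot\bm k_2)(\bm k_3\cdot\bm k_4)\,
\frac{(k_1^2-k_2^2)(k_3^2-k_4^2)}{k_T^3\,s^8}\;\Delta\F+(t,u\text{ channels})\,.
\end{equation}

All overlaps follow from the matrix $A(u)=\int_{\gamma_1}\d x\,x^{-1}e^{iux}\,Y_1(x)$, which is holomorphic for $\Re u>-1$. Multiply $LY_1=0$ by $xe^{iux}$ and integrate. The boundary terms vanish by Eq.~(\ref{eq:nu}), and we find
\begin{equation}
\label{eq:dual}
-\partial_u\!\left[(1-u^2)\,\partial_uA\right]+2(i\bm\kappa-uB)\,\partial_uA+(\bm m^2-B)A=0\,.
\end{equation}
A solution that is holomorphic at $u=1$ has the form $A(u)=\Phi(u)A(1)$, where
\begin{equation}
\label{eq:Phi}
\Phi(u)=\sum_{n\geq0}\Phi_n\left(\frac{1-u}{2}\right)^n,\qquad\Phi_0=1\,,\qquad
\Phi_{n+1}=\frac{(n+1+i\bm\kappa-B)^{-1}}{n+1}\left[n(n+1)-(2n+1)B+\bm m^2\right]\Phi_n\,.
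\end{equation}
The inverses exist because $i\bm\kappa-B$ is anti-Hermitian. This is a matrix hypergeometric series of the type introduced in \cite{Tirao}.

The matrix $A(1)$ is invertible. Indeed, $A(1)e=0$ would imply $A(u)e\equiv0$, hence $Y_1e=0$ by uniqueness of the Laplace transform. It therefore cancels from Eq.~(\ref{eq:dress}). Expanding $Q^{-1}=x^{-2}+2\bm\kappa x^{-3}+\dots$ in Eq.~(\ref{eq:main}), we arrive at
\begin{equation}
\label{eq:closed}
\boxed{\ \begin{gathered}
\Delta\F=-2\pi\left(c_0^Td_1+c_1^Td_0+2\,c_1^T\bm\kappa\,d_1\right),\\
\Phi(0)^Tc_0-i\,\Phi'(0)^Tc_1=i\left[\Phi'''(u)-b\,\Phi''''(u)\right]^Tg\,.
\end{gathered}\ }
\end{equation}
The real and imaginary parts of the second line are $2N$ linear equations with a unique real solution $(c_0,c_1)$. The vectors $(d_0,d_1)$ solve the same equations with $(k_1,k_2)\to(k_3,k_4)$.

The series (\ref{eq:Phi}) converges geometrically for $-1<u<3$, which includes the low-speed region $u<1$. Since $\Phi$ is holomorphic for $\Re u>0$, its re-expansion
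\begin{equation}
\Phi(u)=1+\sum_{k\geq1}\left(\frac{u-1}{u+1}\right)^k\,\sum_{n=1}^k(-1)^n\binom{k-1}{n-1}\Phi_n
\end{equation}
converges for every $u>0$. Equations~(\ref{eq:T})--(\ref{eq:closed}) thus give the exact signal in all physical configurations.

\vskip 4pt
\textbf{Higher-derivative dispersion.} Take $N=1$ and $Q=x^{2z}+m^2$ with $m^2>0$, so that parity can be broken only by the vertex. Let $\nu^2=\frac14-m^2$ and $\theta_j=(j-\frac12)\pi/z$. The decaying solutions are $Y_j=\rho^{1/2}K_{\nu/z}(\rho^z/z)$, where $\rho=e^{-i\theta_j}x$ and $K$ is the modified Bessel function. Their moments are $P_{jn}=e^{in\theta_j}M_n$, with
\begin{equation}
M_n=\frac{(2z)^{(n+1/2)/z}}{4z}\;\Gamma\!\left(\frac{n+\frac12+\nu}{2z}\right)\Gamma\!\left(\frac{n+\frac12-\nu}{2z}\right).
\end{equation}
Inverting $P$ is a discrete Fourier transform. For a vertex $\ell_+=\sum_kf_kx^{k-1}$, Eq.~(\ref{eq:main}) becomes
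\begin{equation}
\Delta\F=-2\pi\sum_{n=0}^{2z-1}c_n\,d_{2z-1-n}\,,\qquad
c_n=\frac{1}{zM_n}\,\Re\sum_{j=1}^z\sum_{k\geq0}e^{i(k-n)\theta_j}f_kM_k\,.
\end{equation}
For $z\geq2$ this converges at all momenta.

\section{Conclusion}
\label{sec:conclusion}

The residue found in \cite{JRTWZ} reflects an exact property of parity-odd exchange. The two helicities live on the two halves of the real time axis, and their difference can be closed into a contour around which the nested integrals cancel. What remains is a bilinear form of finite rank. For massive fields, it is the residue pairing of the leading-order non-local propagator, evaluated on dressed vertices. For arbitrary masses, its rank is the number of poles of that propagator minus the number of single-valued solutions. This extends the exact trispectra of \cite{STZ1} to strong mixing and to higher-derivative dispersion, and it gives a converse to the no-go theorem.

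\vskip 4pt
Our results concern the tree-level trispectrum, one channel at a time. We have not treated loops, higher-point functions, blocks whose fields have different exponents $z$, or linear mixing with the Goldstone boson itself. The last case appears to need a new idea, since the external legs then stop being single valued in time. We have also not bounded the error of the bare formula (\ref{eq:LO}), nor revisited the perturbativity bounds of \cite{JRTWZ}. These bounds must be reassessed for strongly mixed fields before Eq.~(\ref{eq:closed}) is turned into a forecast.

\appendix

\section{Early-Time Asymptotics}
\label{app:asymptotics}

Here we prove (P1)--(P3). For $\Psi=(y,\,x^{1-z}y')$, the equation $Ly=r$ reads
\begin{equation}
\Psi'=x^{z-1}\mathcal A(x)\,\Psi+\begin{pmatrix}0\\x^{1-z}r\end{pmatrix},\qquad
\mathcal A(\infty)=\begin{pmatrix}0&1\\-C^2&0\end{pmatrix},
\end{equation}
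with $\mathcal A$ holomorphic at infinity. We use Sibuya's splitting theorem \cite[\S12]{Wasow}, in the following form. Suppose that the spectrum of $\mathcal A(\infty)$ consists of two disjoint groups. Then every direction lies inside a sector in which, for large $|x|$, a holomorphic change of variables $\Psi=[T_0+\mathcal O(1/x)]Z$ makes the homogeneous system block diagonal. The constant matrix $T_0$ block-diagonalizes $\mathcal A(\infty)$.

The two groups here are the spectra of $\pm iC$. They correspond to the subspaces $\Psi=(y,\pm iCy)$, and the homogeneous system becomes $Z_\pm'=x^{z-1}[\pm iC+\mathcal O(1/x)]Z_\pm$. Along a ray $x=\rho e^{i\theta}$,
\begin{equation}
\label{eq:growth}
\partial_\rho|Z_\pm|^2=\mp2\rho^{z-1}\sin(z\theta)\,Z_\pm^\dagger CZ_\pm+\mathcal O(\rho^{z-2})\,|Z_\pm|^2\,.
\end{equation}

\vskip 4pt
\textbf{Property (P1).} Where $\sin(z\theta)\neq0$, one block decays and the other grows at the stated rates, locally uniformly in $\theta$. The decaying subspace is therefore locally constant in $\theta$, hence constant in $\Omega_j$. The Wronskian of two decaying solutions is constant and tends to zero, so it vanishes. For $z=1$, on the imaginary axis, Eq.~(\ref{eq:growth}) bounds the decaying solutions by $e^{-c_{\min}\rho}$ times a power of $\rho$.

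\vskip 4pt
\textbf{Property (P2).} Apply the splitting around a boundary direction. There $\sin(z\theta)$ changes sign, so the two blocks exchange roles. The decaying subspaces on the two sides are the two blocks, which are complementary. Since the Wronskian is non-degenerate and vanishes on each block, $w_j$ is invertible.

On the negative real axis, the solutions that decay in $\Omega_{z+1}$ belong to the block with sign $(-1)^z$. They obey $y'=-i|x|^{z-1}[C+\mathcal O(1/x)]y$, so $i\langle\bar y,y\rangle>0$. These are the positive-frequency modes, and they can be normalized as in Sec.~\ref{sec:setup}.

\vskip 4pt
\textbf{Property (P3).} The source in the equations for $Z_\pm$ is $\mathcal O(\rho^{k+1-z})$. On a ray in $\Omega_j$, integrate the decaying block outward from a finite radius, and the growing block inward from infinity. By Eq.~(\ref{eq:growth}), this gives a particular solution $\varphi_0$ bounded by a multiple of
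\begin{equation}
\int_{\rho_0}^\infty\d\rho'\;e^{-\delta|\rho^z-\rho'^z|}\,\rho'^{\,k+1-z}=\mathcal O(\rho^{k+2-2z})\,.
\end{equation}
The same bound holds for $x^{1-z}\varphi_0'$, so $\langle Y_j,\varphi_0\rangle\to0$. Any other solution is $\varphi_0+h$ with $Lh=0$. By (P1), it is polynomially bounded exactly when $h$ decays, that is, when $\langle Y_j,h\rangle=0$. This proves the first two statements on each ray. The limit of $\langle Y_j,\varphi\rangle$ does not depend on the ray, because its derivative $Y_j^Tr$ decays exponentially.

Finally, Gr\"onwall's inequality gives $|\varphi|\le e^{{\rm const}\,|x|^z}$ at large $|x|$, wherever $r$ is polynomially bounded. By the Phragm\'en--Lindel\"of principle, a power-law bound on two rays less than $\pi/z$ apart then holds uniformly between them. This gives uniformity on closed subsectors and across the boundary of two adjacent sectors.

\section{Local Vertices Realize All Overlaps}
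\label{app:vertices}

Fix generic momenta with $k_1\neq k_2$. For a field of spin $S\geq\lambda$, let $J$ be the traceless part of $a^{-S-2p}\,\dot\pi_c\,\partial_{i_1}\cdots\partial_{i_S}\nabla^{2p}\dot\pi_c$. Since $\dot K_k^+\propto k^2\tau^2e^{ic_sk\tau}$, the vertex $\ell_+$ is a constant times $x^{S+2p+1}e^{iux}$. The constant is proportional to $k_1^{2p}\mathcal Y(\bm k_1)+k_2^{2p}\mathcal Y(\bm k_2)$, where $\mathcal Y$ is the solid harmonic of degree $S$ and order $\lambda$. For all large $p$, it is non-zero and the vertex is infrared convergent.

Taking the curl of $J$, divided by $a$, multiplies $\ell_+$ by a real multiple of $x$, which is non-zero because $\lambda\neq0$. Replacing $J$ by $\partial_tJ$ acts on $\ell_+$ as $-(3+x\partial_x)$, which produces a factor $iux$. Real combinations of local currents therefore give
\begin{equation}
\ell_+=x^n\,q(x)\,e^{iux}
\end{equation}
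for some fixed large $n$ and every polynomial $q$ with values in $\mathbb C^N$.

The overlaps $(\alpha_1,\dots,\alpha_z)$ of these vertices form a complex subspace of $\mathbb C^{Nz}$. Suppose that it is annihilated by vectors $(e_1,\dots,e_z)$, and put $g_j=x^ne^{iux}Y_je_j$. Then all derivatives of $\sum_j\int_{\gamma_j}\d x\,e^{i\eta x}g_j$ vanish at $\eta=0$. By analyticity, this function vanishes for all $\eta\geq0$. Multiplying by $e^{-i\eta\xi}$ and integrating over $\eta$ shows that
\begin{equation}
\Xi(\xi)\equiv\sum_{j=1}^z\int_{\gamma_j}\frac{g_j(x)\,\d x}{x-\xi}
\end{equation}
vanishes for $\Im\xi<0$. It then vanishes in the whole region outside the outermost rays.

The jump of $\Xi$ across $\gamma_1$ is $2\pi ig_1$. If $\gamma_1$ is the only ray, this gives $e_1=0$. Otherwise $z\geq2$, and $\Xi=2\pi ig_1$ in the wedge between $\gamma_1$ and $\gamma_2$. This wedge contains rays of $\Omega_2$. Along them $\Xi$ is bounded, whereas by (P1) and (P2) $g_1$ is unbounded unless $e_1=0$. So $e_1=0$, and we can remove $\gamma_1$ and repeat the argument. All $e_j$ vanish, which proves the claim.

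\section{Checks for a Single Vector Field}
\label{app:checks}

Set $N=1$ and $B=0$. This is the case solved in \cite{STZ1}, and we use it only as a test. With $\mu^2=m^2-\frac14$, Eq.~(\ref{eq:Phi}) sums to
\begin{equation}
\Phi(u)={}_2F_1\!\left(\tfrac12+i\mu,\,\tfrac12-i\mu;\,1+i\kappa;\,\tfrac{1-u}{2}\right).
\end{equation}
Let $\chi_L=ig[\Phi'''(u)-b\,\Phi''''(u)]$, and define $\chi_R$ likewise. Normalizing $A(1)=1$, the residue formula reads
\begin{equation}
\Delta\F=-2\pi\,(\chi_L,\bar\chi_L)\,\big(P\mathsf H^{-1}P^T\big)^{-1}(\chi_R,\bar\chi_R)^T\,.
\end{equation}

If $\tilde\Phi$ solves Eq.~(\ref{eq:dual}) with $\kappa\to-\kappa$, then $\mathcal W=(1-u^2)(\tilde\Phi\Phi'-\tilde\Phi'\Phi)-2i\kappa\tilde\Phi\Phi$ is constant. The first row of $P\mathsf H^{-1}P^T$ consists of the values of $-i\mathcal W$ at $u=0$, for $\tilde\Phi(u)=\Phi(-u)$ and for $\tilde\Phi=\bar\Phi$. Evaluating these constants at $u=-1$ and $u=1$ instead gives
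\begin{equation}
P\mathsf H^{-1}P^T=2\begin{pmatrix}i\vartheta&-\kappa\\-\kappa&-i\bar\vartheta\end{pmatrix},\qquad
\vartheta\equiv\frac{\Gamma(1+i\kappa)^2}{\Gamma(\frac12+i\kappa+i\mu)\,\Gamma(\frac12+i\kappa-i\mu)}\,.
\end{equation}
Since $|\vartheta|^2-\kappa^2=\kappa^2\cosh^2(\pi\mu)/\sinh^2(\pi\kappa)$, we obtain
\begin{equation}
\label{eq:single}
\Delta\F=-\frac{2\pi\sinh^2(\pi\kappa)}{\kappa^2\cosh^2(\pi\mu)}\left[\Im\big(\bar\vartheta\,\chi_L\chi_R\big)+\kappa\,\Re\big(\chi_L\bar\chi_R\big)\right].
\end{equation}

We can instead evaluate Eq.~(\ref{eq:factor}) directly, with the Whittaker function $Y_1=W_{-i\kappa,i\mu}(-2ix)$. Its connection formula and Laplace transform give
\begin{equation}
w_1=-2ie^{\pi\kappa},\quad w_2=2ie^{-\pi\kappa},\quad
\Sigma_1=\frac{\pi}{\Gamma(\frac12-i\kappa+i\mu)\,\Gamma(\frac12-i\kappa-i\mu)}\,,\quad
A(1)=\frac{\pi}{\cosh(\pi\mu)\,\Gamma(1+i\kappa)}\,.
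\end{equation}
Then $\Delta\F=-2\,\Im(\Sigma_1\alpha_1\beta_1)-2\sinh(\pi\kappa)\,\Re(\alpha_1\bar\beta_1)$, with $\alpha_1=A(1)\chi_L$ and $\beta_1=A(1)\chi_R$. This agrees with Eq.~(\ref{eq:single}).

Finally, inserting the bare formula (\ref{eq:LO}) into Eq.~(\ref{eq:T}) reproduces the template of \cite{JRTWZ}, including its magnitude, up to an overall sign. That sign is reversed by $\bm k_{\sf a}\to-\bm k_{\sf a}$ and depends on the Fourier convention. Ours is $\pi_{\bm k}=\int\d^3x\,e^{-i\bm k\cdot\bm x}\pi(\bm x)$, with $\D_\pm(p)=p^2\pm2\kappa p+m^2$.

\end{document}
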